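\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\newcommand{\E}{\mathbb{E}\,}

\begin{document}

\title{\sc Order isomorphisms of regular rings\\ and the stability of Hua's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the order isomorphisms for the minus order between unit-regular rings without non-zero reduced ideals: each is a Jordan isomorphism followed by multiplication by a unit. It follows that Hua's fundamental theorem of the geometry of matrices holds for von Neumann's irreducible continuous rings other than division rings. In particular, we determine the surjective rank isometries between the algebras of operators affiliated with $\mathrm{II}_1$ factors, without assuming linearity. We then prove that Hua's theorem is stable. If a map of the $n\times n$ matrices over a field changes rank distances by at most $r$ and has $r$-dense image, then it is within rank $Cr$ of a surjective isometry, where $C$ depends neither on $n$ nor on the field.
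\end{abstract}

\section{Introduction}

The rank of a difference, $\rk(x-y)$, is a metric on the ring $M_n(F)$ of $n\times n$ matrices over a field $F$. It is a basic question how much of the algebraic structure this metric remembers. The maps
\begin{equation}\label{standard}
x\mapsto Ax^\sigma B+c\qquad\mbox{and}\qquad x\mapsto A(x^\sigma)^TB+c,
\end{equation}
where $A$ and $B$ are invertible, $c\in M_n(F)$, and $\sigma$ is an automorphism of $F$ applied entrywise, are surjective isometries. We call them \emph{standard}. Hua's fundamental theorem of the geometry of matrices \cite{Hua,Wan} says that for $n\ge2$ there are no others.

Hua's theorem has been strengthened by asking that fewer distances be preserved, see for instance \cite{HS,Sopt}. The usual route to such results is through adjacent matrices, that is, those whose difference has rank one. This paper treats two problems in which adjacency is not available.

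The first concerns von Neumann's continuous rings \cite{vN}, where the rank may take every value in $[0,1]$ and there need not be any elements of minimal rank. Examples are the rank completion of $\varinjlim M_{2^k}(F)$ and the algebra $S(\mathcal M)$ of operators affiliated with a $\mathrm{II}_1$ factor $\mathcal M$. Huang, Kudaybergenov and Sukochev \cite{HKS} recently described the linear and conjugate-linear surjective rank isometries of $S(\mathcal M)$, as the main step in their proof of the Harris--Kadison conjecture. Bezushchak \cite{B} described the linear rank preservers of unital locally matrix algebras in characteristic different from two. These results leave open whether Hua's theorem itself holds in such rings, that is, whether the metric alone determines the addition.

The second problem is that of stability. By theorems of Hyers and Ulam \cite{HU} and Gevirtz \cite{Ge}, a surjection between Banach spaces that changes distances by at most $r$ is within a fixed multiple of $r$ of an isometry. Dimension-free stability theorems have recently been proved for the cone of positive trace-class operators \cite{L} and for the hyperfinite $\mathrm{II}_1$ factor \cite{AT}. To our knowledge no such result was known for Hua's theorem. Already an error of $r=1$ destroys adjacency, and the rank has neither the convexity nor the scaling of a norm.

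We approach both problems through the minus order of Hartwig \cite{Ha} and Nambooripad \cite{N}. For matrices, $a\le b$ means that $a$ lies metrically between $0$ and $b$, but the order makes sense in every von Neumann regular ring. Its automorphisms were studied by Legi\v sa \cite{Le} for matrices and determined by \v Semrl \cite{Sminus} for the bounded operators on a Hilbert space.

In Section 3 we show that the minus order of a unit-regular ring without non-zero reduced ideals determines both the addition and the Jordan structure, Theorem~\ref{t:order}. No completeness is assumed, and there is no condition on the characteristic. This solves the first problem, Corollaries~\ref{c:continuous} and~\ref{c:factor}.

In Section 4 we solve the second problem, with a bound that is linear in the error and independent of the size and of the field, Theorem~\ref{t:stable}. A sequence of approximate isometries induces an exact order automorphism of a quotient of a product of matrix rings, to which Theorem~\ref{t:order} applies. This shows that an approximate isometry, suitably normalised, is an approximate ring homomorphism, Proposition~\ref{p:approx}. We then correct it to an additive map, Proposition~\ref{p:additive}, and finally to a standard map.

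\section{Preliminaries}

\subsection{Regular rings}

Rings are associative with $1\ne0$. A ring $R$ is \emph{regular} if for each $a\in R$ there is an element $a^+$ with $aa^+a=a$ and $a^+aa^+=a^+$. The symbol $a^+$ denotes any such element. The ring is \emph{unit-regular} if for each $a$ there is a unit $w$ with $awa=a$. We use the following standard facts, and their left-right duals, for which we refer to \cite{G}.

In a regular ring the principal right ideals form a complemented sublattice of the lattice of right ideals. So if $aR\cap bR=0$, there is an idempotent $e$ with $eR=aR$ and $eb=0$. Moreover $aR\cap Rb=aRb$, and the prime ideals of $R$ have zero intersection. Matrix rings over division rings are unit-regular, and so are products and quotients of unit-regular rings. In a unit-regular ring no principal right ideal is isomorphic to a proper direct summand of itself, and $Ra=Rb$ implies that $a=ub$ for a unit $u$.

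An ideal is \emph{reduced} if it contains no non-zero element of square zero. A \emph{Jordan isomorphism} is an additive bijection $\theta$ between rings such that $\theta(1)=1$ and $\theta(xyx)=\theta(x)\theta(y)\theta(x)$ for all $x,y$.

\subsection{The minus order}

Elements $a,b$ of a regular ring $R$ are \emph{independent}, written $a\perp b$, if $aR\cap bR=0=Ra\cap Rb$. Equivalently, there are idempotents $e,e'$ with $ea=a=ae'$ and $eb=0=be'$. Hence independence passes to quotient rings. The \emph{minus order} is the partial order \cite{Ha,N} given by
\[
a\le b\iff a\perp b-a\iff a=eb=be'\ \mbox{ for some idempotents }e,e'.
\]
Its least element is $0$, and $a\le b$ implies $a\in bRb$. For units $u,v$ the map $x\mapsto uxv$ preserves $\perp$ and $\le$. An \emph{order isomorphism} is a bijection $f$, not assumed additive, such that $a\le b$ if and only if $f(a)\le f(b)$. We call a set \emph{bounded} if it has an upper bound.

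The elements below $1$ are the idempotents, with their usual order. Consequently, for a unit $w$,
\begin{equation}\label{unit}
a\le w^{-1}\iff awa=a.
\end{equation}
Suppose that $R$ is unit-regular. Then every element lies below a unit, and the units are the maximal elements. Thus multiplication by a unit turns any bounded set into a set of idempotents. This shows that
\begin{equation}\label{inner}
a\le b\iff a\in bRb\ \mbox{ and }\ \{a,b\}\mbox{ is bounded}.
\end{equation}

\begin{lemma}\label{l:shrink}
Let $R$ be a regular ring and $b\in R$.
\begin{enumerate}[(i)]
\item If $sbt\ne0$, then there is a non-zero $a\le b$ with $a\in Rsa\cap atR$.
\item Every principal right ideal contained in $bR$ equals $aR$ for some $a\le b$.
\item If $(1-cc^+)b(1-c^+c)\ne0$, then there is a non-zero $a\le b$ with $a\perp c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=(sbt)^+$ and $a=btwsb$. The elements $btws$ and $twsb$ are idempotents, so $a\le b$. We have $sat=sbt$ and $a=(btw)sa=at(wsb)$, which gives (i). For $s=1$ we get $aR=btR$, which gives (ii). For (iii) take $s=1-cc^+$ and $t=1-c^+c$. If $az\in cR$, then $saz=0$ and hence $az=0$. The left ideals are treated in the same way.
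\end{proof}

\subsection{Rank functions}

A \emph{rank function} on a regular ring $R$ is a map $\rk\colon R\to[0,\infty)$ that vanishes only at $0$, satisfies $\rk(xy)\le\min\{\rk x,\rk y\}$, and is additive on orthogonal idempotents. In Section 3 we normalise it by $\rk1=1$, whereas in Section 4 we use the ordinary rank of matrices. The formula $\rk(x-y)$ defines a metric, and $xR\mapsto\rk x$ is a strictly increasing modular function on the lattice of principal right ideals, see \cite[Chapter 16]{G}. The same holds for left ideals. Since $(a+c)R\subseteq aR+cR$, with equality if $a\perp c$, it follows that
\begin{equation}\label{between}
a\le b\iff \rk a+\rk(b-a)=\rk b.
\end{equation}
For matrices there is a quantitative version \cite{MS}. If the column spaces of $a$ and $c$ meet in dimension $d_1$ and their row spaces meet in dimension $d_2$, then
\begin{equation}\label{MS}
\max\{d_1,d_2\}\le\rk a+\rk c-\rk(a+c)\le d_1+d_2.
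\end{equation}

\section{Order isomorphisms on unit-regular rings}

In this section $R$ and $S$ are unit-regular rings, and in the first two subsections $f\colon R\to S$ is an order isomorphism. It maps $0$ to $0$ and units onto units. For units $u,v\in R$ the map $x\mapsto f(uv)^{-1}f(uxv)$ is an order isomorphism that maps $1$ to $1$. So to prove an identity $f(x+y)=f(x)+f(y)$, we may multiply the pair $x,y$ by units on either side and assume that $f(1)=1$. We refer to this as \emph{normalising}.

\subsection{Independent elements}

We begin by expressing independence in terms of the order.

\begin{lemma}\label{l:indep}
Elements $a,b\in R$ are independent if and only if all non-zero $a'\le a$ and $b'\le b$ satisfy the following conditions:
\begin{enumerate}[(i)]
\item $a'\ne b'$ and $\{a',b'\}$ is bounded;
\item if $x\ne0$ and both $\{a',x\}$ and $\{b',x\}$ are bounded, then $\{a',b',y\}$ is bounded for some non-zero $y\le x$.
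\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a\perp b$. Then $a'\perp b'$, so $a',b'\le a'+b'$ and (i) holds. After multiplying by a unit we have $a'+b'\le1$. Then $e_1=a'$, $e_2=b'$ and $e_3=1-a'-b'$ are orthogonal idempotents. Let $x$ be as in (ii).

Assume first that $e_ixe_j\ne0$ for some $i\ne j$. Lemma~\ref{l:shrink}(i) gives a non-zero $y\le x$ with $yRy=ye_jRe_iy$. Choose $z\in e_jRe_i$ with $yzy=y-y^2$. The unit $w=1+z$ satisfies $ywy=y$ and $e_kwe_k=e_k$ for all $k$, so $\{e_1,e_2,y\}$ is bounded by \eqref{unit}.

Otherwise $x$ commutes with each $e_i$, and $0\ne y=e_ixe_i\le x$ for some $i$. If $i=3$, then $e_1+e_2+y$ is an upper bound of $\{e_1,e_2,y\}$. If $i\ne3$, then $y\le e_i$ by \eqref{inner}, and $1$ is an upper bound.

Conversely, suppose that $a$ and $b$ are not independent. By symmetry we may assume that $aR\cap bR\ne0$. By Lemma~\ref{l:shrink}(ii) there are $a'\le a$ and $b'\le b$ with $a'R=b'R\ne0$. Assume that they satisfy (i). After multiplying by a unit they are idempotents $e$ and $e'=e+n$, where $n\ne0$ lies in $eR(1-e)$ and also in $e'R(1-e')$. The unit $w=1+(1-e)n^+e$ satisfies $ewe=e$ and $nwn=n$. Hence $\{e,n\}$ is bounded, and in the same way so is $\{e',n\}$. However, if $w$ is any unit with $ewe=e$ and $e'we'=e'$, then $e'we=e'we'e=e$, so $nwe=0$ and $nwn=0$. Then $ywy=0$ for all $y\le n$. By \eqref{unit}, condition (ii) fails for $x=n$.
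\end{proof}

\begin{lemma}\label{l:sum}
For $a,b\in R$ we have $f(aRa)=f(a)Sf(a)$. Moreover, $a\perp b$ if and only if $f(a)\perp f(b)$, and in that case $f(a+b)=f(a)+f(b)$.
\end{lemma}

\begin{proof}
Independence is preserved in both directions by Lemma~\ref{l:indep}. For the first statement it is therefore enough to show that $x\in aRa$ if and only if every element independent of $a$ is independent of $x$. One direction is clear. For the other we may assume that $a=e$ is an idempotent and, by symmetry, that $(1-e)x\ne0$. Put $z=x((1-e)x)^+(1-e)$. Then $0\ne z\in xR$, while $z\in R(1-e)$ and $z\in R(1-e)z$. So $z$ is independent of $e$ but not of $x$.

Next, we claim that idempotents $e,e'$ are orthogonal if and only if every non-zero idempotent $p$ dominates a non-zero element that is independent of $e$ or of $e'$. Suppose that $e,e'$ are orthogonal and that $p$ dominates no such element. By Lemma~\ref{l:shrink}(iii) we have $(1-e)p(1-e)=0=(1-e')p(1-e')$. Hence $p\in eRe'+e'Re$ and $p=p^2\in eRe+e'Re'$, so $p=0$. If on the other hand $e'e\ne0$, say, then $p=e(e'e)^+e'$ is a non-zero idempotent, and every element below it lies in $eR\cap Re'$. This proves the claim.

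Now let $a\perp b$. Normalising, we may assume that $f(1)=1$ and that $a,b$ are orthogonal idempotents. By the claim, $f(a)$ and $f(b)$ are orthogonal idempotents too. The sum of two orthogonal idempotents is their least upper bound among the idempotents, so $f(a+b)=f(a)+f(b)$.
\end{proof}

An order isomorphism may interchange left and right on one part of the ring and not on another. The next lemma controls this one prime quotient at a time.

\begin{lemma}\label{l:prime}
Let $x\in aR\cup Ra$ and $b=f(a)$. Then
\begin{equation}\label{tangent}
(1-bb^+)f(x)\,S\,f(x)(1-b^+b)=0.
\end{equation}
Let $\bar S$ be a prime quotient of $S$, and let $h\colon R\to\bar S$ be the map induced by $f$. Then $h(x)\in h(a)\bar S\cup\bar Sh(a)$. If $xR=aR$ or $Rx=Ra$, then $h(x)\bar S=h(a)\bar S$ or $\bar Sh(x)=\bar Sh(a)$.
\end{lemma}

\begin{proof}
No non-zero element of $xRx$ is independent of $a$. By Lemma~\ref{l:sum}, no non-zero element of $f(x)Sf(x)$ is independent of $b$. Now \eqref{tangent} follows from Lemma~\ref{l:shrink}(iii), and the second statement follows because $\bar S$ is prime.

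For the last statement, apply this in both directions. If the two inclusions are on the same side, we are done. Otherwise $z\in z'\bar S$ and $z'\in\bar Sz$, where $\{z,z'\}=\{h(x),h(a)\}$. The projective module $z'\bar S$ is then a quotient of its direct summand $z\bar S$, and hence isomorphic to a direct summand of $z\bar S$. Since $\bar S$ is unit-regular, $z\bar S=z'\bar S$.
\end{proof}

\begin{proposition}\label{p:onesided}
If $xR\cap yR=0$ or $Rx\cap Ry=0$, then $f(x+y)=f(x)+f(y)$.
\end{proposition}

\begin{proof}
First let $x=e$ be an idempotent and $y=n\in eR(1-e)$, and put $d=f(e+n)-f(e)-f(n)$. Both $e+n$ and $e$ are independent of $1-e$. So Lemma~\ref{l:sum} gives $d=f(1+n)-f(1)-f(n)$, which does not depend on $e$. With $m=(1-e)n^+e$, the elements $e_{11}=nm$, $e_{12}=n$, $e_{21}=m$ and $e_{22}=mn$ multiply like matrix units, and we may replace $e$ by $e_{11}$. The identities
\[
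(e_{11}+e_{12})+e_{22}=e_{11}+(e_{22}+e_{12}),\qquad (e_{11}+e_{12})+e_{21}=(e_{11}+e_{21})+e_{12}
\]
have a sum of two independent elements on each side. Hence $d=f(s+t)-f(s)-f(t)$ for each of the three pairs
\[
(s,t)=(e_{11},e_{12}),\quad(e_{22},e_{12}),\quad(e_{11},e_{21}).
\]

Fix a prime quotient $\bar S$ and let $h$ be as in Lemma~\ref{l:prime}. For each pair, the elements $s$, $t$ and $s+t$ generate the same right ideal or the same left ideal. So any two of $h(s),h(t),h(s+t)$ generate the same right ideal or the same left ideal. Two of these three equalities are on the same side. Thus there is a one-sided ideal that is generated by each of $h(s),h(t),h(s+t)$, and it contains the image of $d$.

The three pairs give three such one-sided ideals. Any two of them have independent generators, because $e_{11}\perp e_{22}$ and $e_{12}\perp e_{21}$. Two of them are on the same side, and these have zero intersection. So $d$ vanishes in every prime quotient, and $d=0$.

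By symmetry it remains to treat the case $Rx\cap Ry=0$. Suppose in addition that $y\in xR$. Choose an idempotent $e$ with $Re=Rx$ and $ye=0$, and a unit $u$ with $x=ue$. Then $u^{-1}y\in eR(1-e)$, so the first part applies after normalising. In general, Lemma~\ref{l:shrink}(ii) gives $y=y_1+y_2$ with $y_1\perp y_2$ and $y_1R=xR\cap yR$. Then $xR\cap y_2R=0$ and the sum $Rx+Ry_1+Ry_2$ is direct, so $x+y_1\perp y_2$. Therefore
\[
f(x+y)=f(x+y_1)+f(y_2)=f(x)+f(y_1)+f(y_2)=f(x)+f(y).\qedhere
\]
\end{proof}

\subsection{The general form of an order isomorphism}

We now use Peirce decompositions, as Martindale \cite{Ma} did for multiplicative maps and in the spirit of Herstein's theorem on Jordan homomorphisms onto prime rings \cite{He}.

Let $J$ be the additive subgroup of $R$ generated by the elements $unv$, where $u,v$ are units and $n^2=0$. If $n^2=0$ and $e=nn^+$, then $n\in eR(1-e)$, and for all $a\in R$ we have
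\[
an=ean+(1+(1-e)ae)n-n\in J.
\]
Similarly $na\in J$. Hence $J$ is the ideal generated by the elements of square zero.

\begin{lemma}\label{l:peirce}
We have $f(x+y)=f(x)+f(y)$ for all $x\in R$ and $y\in J$. If $f(1)=1$, then $f(exe)=f(e)f(x)f(e)$ for all $x\in R$ and all idempotents $e\in R$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent. By Proposition~\ref{p:onesided},
\begin{equation}\label{peirce}
f(x)=f(exe)+f(ex(1-e))+f((1-e)xe)+f((1-e)x(1-e)).
\end{equation}
If $m,n\in eR(1-e)$, then $e+m$ is an idempotent and $n\in(e+m)R(1-e-m)$. So
\[
f(e)+f(m+n)=f(e+m+n)=f(e+m)+f(n)=f(e)+f(m)+f(n).
\]
Together with \eqref{peirce} this gives $f(x+n)=f(x)+f(n)$ for all $x$. Normalising, we get the same identity with $unv$ in place of $n$. The first statement follows, since the elements $y$ for which it holds for all $x$ form an additive group.

Let $f(1)=1$ and $p=f(e)$, so that $f(1-e)=1-p$. By Lemma~\ref{l:sum}, the first term of \eqref{peirce} lies in $pSp$ and the last lies in $(1-p)S(1-p)$. If $z$ is one of the middle terms, then $pzSzp=0$ by \eqref{tangent} with $a=1-e$, and so $pzp=0$.
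\end{proof}

\begin{theorem}\label{t:order}
Let $R$ and $S$ be unit-regular rings, and suppose that $R$ has no non-zero reduced ideal. A map $f\colon R\to S$ is an order isomorphism if and only if
\[
f(x)=u\,\theta(x)\qquad(x\in R)
\]
for a unit $u\in S$ and a Jordan isomorphism $\theta\colon R\to S$. If $S$ is prime, then $\theta$ is a ring isomorphism or a ring anti-isomorphism.
\end{theorem}

\begin{proof}
An element $x$ is a unit if and only if $1\in xRx$. So a Jordan isomorphism preserves units in both directions, and it is an order isomorphism by \eqref{unit} and \eqref{inner}. Conversely, let $f$ be an order isomorphism. We may assume that $f(1)=1$. We first show that for $d\in S$,
\begin{equation}\label{essential}
f(e)\,d\,f(e)=0\ \mbox{ for all idempotents }e\in J\quad\Longrightarrow\quad d=0.
\end{equation}
Write $d=f(c)$. By Lemma~\ref{l:peirce}, $ece=0$ for all idempotents $e\in J$. For $n\in eR(1-e)$ the element $e+n$ is again such an idempotent, so $0=(e+n)c(e+n)e=nce$. As $ce=(1-e)ce$, we get $ceRce=0$ and $ce=0$. Thus $c$ lies in the left annihilator of $J$. This is a reduced ideal, since an element $n$ of it with $n^2=0$ satisfies $n=n(n^+n)\in nJ=0$. Hence $c=0$, which proves \eqref{essential}.

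By Lemma~\ref{l:peirce}, the element $d=f(x+y)-f(x)-f(y)$ satisfies the hypothesis of \eqref{essential}. So $f$ is additive.

Let $\bar S$ be a prime quotient of $S$ such that the induced additive surjection $h\colon R\to\bar S$ does not vanish on $J$. We show that $h$ is a homomorphism or an anti-homomorphism. Let $e$ be an idempotent with $p=h(e)\ne0,1$, and write $X=p\bar S(1-p)$ and $Y=(1-p)\bar Sp$. Both are non-zero, as $\bar S$ is prime. By Lemma~\ref{l:prime}, applied with $a=e$ and $a=1-e$, each of the groups $h(eR(1-e))$ and $h((1-e)Re)$ lies in $X\cup Y$, and hence in $X$ or in $Y$. Since $h$ is onto and respects the two diagonal corners, one of them equals $X$ and the other equals $Y$. So $e$ is of one of two types:
\begin{enumerate}[(I)]
\item $h(ex)=ph(x)$ and $h(xe)=h(x)p$ for all $x$;
\item $h(ex)=h(x)p$ and $h(xe)=ph(x)$ for all $x$.
\end{enumerate}
Type (I) occurs exactly when $h(eR)$ is a right ideal, and exactly when $h(Re)$ is a left ideal. Hence the idempotents in $e+eR(1-e)$ and in $e+(1-e)Re$ all have the same type as $e$.

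Suppose that $e$ is of type (I) and $e'$ is of type (II), with $p'=h(e')\ne0,1$. Then $pp'=h(ee')=p'p$. Replacing $e$ by the idempotents just mentioned, we see that $p'$ commutes with $X$ and $Y$, and so with the non-zero ideal $X+Y+XY+YX$. In a prime ring this makes $p'$ central, and a prime ring has no central idempotents other than $0$ and $1$. Thus only one type occurs. Idempotents with $h(e)\in\{0,1\}$ satisfy both sets of identities, since then $X=Y=0$. Replacing $\bar S$ by its opposite ring if necessary, we find that the subring
\[
T=\{y\in R\colon h(yx)=h(y)h(x)\mbox{ for all }x\in R\}
\]
contains all idempotents. It then contains $eR(1-e)$ and $(1-e)Re$ for every idempotent $e$, and hence the ideal they generate. So $J\subseteq T$. For $y\in J$ and $x,z\in R$ we get
\[
h(y)\big(h(xz)-h(x)h(z)\big)=h(yxz)-h(yx)h(z)=0.
\]
Since $h(J)$ is a non-zero right ideal of a prime ring, $h$ is multiplicative.

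If $S$ is prime, we may take $\bar S=S$. In general, $d=f(xyx)-f(x)f(y)f(x)$ lies in every prime ideal that does not contain $f(J)$. So $f(e)df(e)$ lies in every prime ideal whenever $e\in J$ is an idempotent, and $d=0$ by \eqref{essential}.
\end{proof}

The hypothesis on $R$ cannot be omitted. If $D$ is a division ring, then every permutation of $D$ that fixes $0$ is an order automorphism, and it induces one of $D\times R'$ for any unit-regular ring $R'$.

\subsection{Isometries of the rank metric}

\begin{theorem}\label{t:isometry}
Let $R$ and $S$ be unit-regular rings with rank functions, and suppose that $R$ has no non-zero reduced ideal. The surjective isometries $f\colon R\to S$ are exactly the maps $f(x)=u\,\theta(x)+c$, where $u\in S$ is a unit, $c\in S$, and $\theta$ is a rank preserving Jordan isomorphism.
\end{theorem}

\begin{proof}
If $f$ is a surjective isometry, then $f-f(0)$ is an order isomorphism by \eqref{between}, and Theorem~\ref{t:order} applies. The converse is clear.
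\end{proof}

Irreducible continuous rings are simple and unit-regular and have a unique rank function, see \cite{vN,G}. The same is true of unital locally matrix algebras over any field. So the following corollary is Hua's theorem for both classes.

\begin{corollary}\label{c:continuous}
Let $R$ and $S$ be simple unit-regular rings, each with a unique rank function, and suppose that $R$ is not a division ring. The surjective isometries $f\colon R\to S$ are exactly the maps $f(x)=u\,\theta(x)+c$, where $u\in S$ is a unit, $c\in S$, and $\theta$ is a ring isomorphism or anti-isomorphism.
\end{corollary}

\begin{proof}
The ring $R$ has an idempotent $e\ne0,1$, and $eR(1-e)\ne0$ by simplicity. So $R$ has no non-zero reduced ideal. Apply Theorems~\ref{t:order} and~\ref{t:isometry}, and note that $\theta$ automatically preserves the rank, by uniqueness.
\end{proof}

For $\mathrm{II}_1$ factors $\mathcal M$ and $\mathcal N$, the rings $S(\mathcal M)$ and $S(\mathcal N)$ are irreducible continuous rings. By a theorem of Ayupov and Kudaybergenov \cite{AK}, every ring isomorphism between them has the form $x\mapsto a\pi(x)a^{-1}$, where $a\in S(\mathcal N)$ is invertible and $\pi$ is the extension of a real-linear $*$-isomorphism $\mathcal M\to\mathcal N$. We can therefore remove the assumption of linearity from \cite[Theorem 1.2]{HKS}.

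\begin{corollary}\label{c:factor}
The surjective rank isometries $S(\mathcal M)\to S(\mathcal N)$ are exactly the maps $x\mapsto a\pi(x)b+c$ and $x\mapsto a\pi(x^*)b+c$, where $a,b,c\in S(\mathcal N)$, the elements $a$ and $b$ are invertible, and $\pi$ extends a real-linear $*$-isomorphism $\mathcal M\to\mathcal N$. In particular, the metric space $S(\mathcal M)$ determines $\mathcal M$ up to $*$-isomorphism or $*$-anti-isomorphism.
\end{corollary}

\section{Approximate isometries on matrix rings}

Let $r\ge1$ be an integer. We call $f\colon M_n(F)\to M_n(F)$ an \emph{$r$-isometry} if
\[
|\rk(f(x)-f(y))-\rk(x-y)|\le r\qquad(x,y\in M_n(F))
\]
and every matrix is within rank distance $r$ of the image of $f$. Our goal is to approximate $f$ by a standard map. The matrix $f(1)-f(0)$ has rank at least $n-r$, so it is within distance $r$ of an invertible matrix $u$. Then $\varphi=u^{-1}(f-f(0))$ is an $r$-isometry with $\varphi(0)=0$ and $\rk(\varphi(1)-1)\le r$. We call an $r$-isometry with these two properties \emph{normalised}.

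\subsection{Approximate homomorphisms}

\begin{proposition}\label{p:approx}
There is an absolute constant $C_0$ such that every normalised $r$-isometry $\varphi$, after being replaced by $x\mapsto\varphi(x^T)$ if necessary, satisfies
\[
\rk\big(\varphi(x+y)-\varphi(x)-\varphi(y)\big)\le C_0r\quad\mbox{and}\quad\rk\big(\varphi(xy)-\varphi(x)\varphi(y)\big)\le C_0r\qquad\mbox{for all }x,y.
\]
\end{proposition}

\begin{proof}
Suppose not. For each $i\in\mathbb N$ choose a normalised $r_i$-isometry $\varphi_i$ of some $M_{n_i}(F_i)$ for which the conclusion fails with the constant $i$. Then $n_i>ir_i$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and call a sequence of non-negative numbers $(t_i)$ \emph{small} if $\lim_{\mathcal U}t_i/r_i<\infty$. The sequences $(x_i)$ for which $(\rk x_i)$ is small form a proper ideal of $\prod_iM_{n_i}(F_i)$. Let $R$ be the quotient, which is unit-regular.

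For matrices $x,y$ there is a matrix $z$ with $\rk(xzy)=\min\{\rk x,\rk y\}$, so $R$ is prime. There are also matrices $z,z'$ such that $zxz'$ has square zero and rank $\lfloor\frac12\rk x\rfloor$. So $R$ has no non-zero reduced ideal.

Let $a,c\in R$ be represented by $(a_i)$ and $(c_i)$. We have $aR\cap cR=0$ if and only if the sequence $\dim(\im a_i\cap\im c_i)$ is small. Indeed, matrices with column spaces $\im a_i\cap\im c_i$ represent an element of $aR\cap cR$, and conversely
\[
\rk(a_ix_i)\le\dim(\im a_i\cap\im c_i)+\rk(a_ix_i-c_iy_i)
\]
for all $x_i,y_i$. The same holds for left ideals and row spaces. By \eqref{MS} we conclude that $a\le b$ in $R$ if and only if the sequence $\rk a_i+\rk(b_i-a_i)-\rk b_i$ is small.

It follows that $(x_i)\mapsto(\varphi_i(x_i))$ induces a well-defined bijection of $R$, which fixes $1$ and is an order isomorphism. By Theorem~\ref{t:order} it is a ring automorphism or anti-automorphism. In the second case we compose every $\varphi_i$ with the transposition. Now choose for each $i$ a pair $x_i,y_i$ for which one of the two ranks in the statement exceeds $ir_i$. Since the induced map is a ring homomorphism, both sequences of ranks are small, which is a contradiction.
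\end{proof}

\subsection{Correcting the addition}

Let $\Gamma$ be an abelian group and $V=F^n$. For $g\colon\Gamma\to M_n(F)$ and a finite non-empty set $\Sigma\subseteq\Gamma$, put
\[
\partial g(x,y)=g(x+y)-g(x)-g(y),\qquad\delta_\Sigma(g)=\frac1{|\Sigma|^2}\sum_{x,y\in\Sigma}\rk\partial g(x,y).
\]
We need to approximate a map with $\rk\partial g\le r$ by an additive map. This kind of problem was raised by Kazhdan and Ziegler \cite{KZ}, who obtained a bound depending on the field for vector spaces over finite prime fields, and asked for a linear one. We prove the linear bound that we require by repeatedly halving the average defect.

The first lemma is a linear version of the conditioning argument known as correlation rounding, cf.\ \cite{RT}. All random objects below take finitely many values.

\begin{lemma}\label{l:pin}
Let $X$ and $X'$ be independent, identically distributed random subspaces of $V$, and let $\eta>0$.
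\begin{enumerate}[(i)]
\item If $d=\E\dim X$, there is a subspace $Z$ with $\dim Z\le d/\eta$ and $\E\dim\big((X\cap X'+Z)/Z\big)\le\eta d$.
\item If $d=\E\codim X$, there is a subspace $U$ with $\codim U\le d/\eta$ and $\E\dim\big(U/(U\cap(X+X'))\big)\le\eta d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Z$ to minimise $\eta\dim Z+\E\dim\bar X$, where the bar denotes the image in $V/Z$. Comparison with the zero subspace gives $\eta\dim Z\le d$. For a fixed value of $X'$, comparison with $Z+X'$ gives $\E\dim(\bar X\cap\bar X')\le\eta\dim\bar X'$. Averaging over $X'$ proves (i). Part (ii) follows by applying (i) to the annihilators.
\end{proof}

In the next proof we obtain an almost invariant object by maximising a supermodular function, as in the construction of Harder--Narasimhan filtrations \cite{HN}. The last step is an approximate form of the parallelogram argument used for order isomorphisms of cones, cf.\ \cite{NS}.

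\begin{lemma}\label{l:halve}
There is an absolute constant $K$ with the following property. Given $n$, a finite non-empty $\Sigma\subseteq\Gamma$ and $\gamma>0$, there is a finite non-empty $\Phi\subseteq\Gamma$, with $|(\Phi+x)\setminus\Phi|\le\gamma|\Phi|$ for $x\in\Sigma$, such that the following holds. For every $g\colon\Gamma\to M_n(F)$ there is a random pair $(a,g')$, where $a$ is uniformly distributed in $\Phi$ and $g'\colon\Gamma\to M_n(F)$, with
\[
\E\delta_\Sigma(g')\le\tfrac12\delta_\Phi(g)+\gamma,\qquad\E\rk\big(g'(x)-g(a+x)+g(a)\big)\le K\delta_\Phi(g)+\gamma\quad(x\in\Sigma).
\]
\end{lemma}

\begin{proof}
Let $k\ge2$ be an integer, to be fixed in Step 4. Let $\Phi$ run through a F\o lner net of $\Gamma$, and put $\delta=\delta_\Phi(g)$. We write $o(1)$ for quantities that tend to zero along the net, uniformly in $g$, for fixed $n$, $k$ and $\Sigma$. All dimensions below are bounded in terms of $n$ and $k$. So if independent uniform points of $\Phi$ are shifted by elements of a fixed finite set, expected dimensions change by $o(1)$. We use this freely.

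For random subspaces $X,Y$ of $V$ we write $X\prec Y$ if
\[
\E\dim\big(X/(X\cap Y)\big)\le c\,\delta/k+o(1),
\]
where $c$ is an absolute constant, independent of $k$. Up to a change of $c$, this relation is transitive and is compatible with sums, intersections and linear images. We use these rules a bounded number of times.

\medskip\noindent\emph{Step 1: an almost invariant family of subspaces.} Let $a_1,\dots,a_k,b_1,\dots,b_k$ be independent uniform points of $\Phi$. For a family $Q=(Q(a,b))_{a,b\in\Gamma}$ of subspaces of $V$, let $H(Q)$ be the space of all $(u,v_1,\dots,v_k,w_1,\dots,w_k)\in V^{2k+1}$ that satisfy
\begin{equation}\label{system}
g(a_i+b_j)u-v_i-w_j\in Q(a_i,b_j)
\end{equation}
for all $i,j$. Put
\[
q(Q)=\E\dim Q(a_1,b_1),\qquad\Theta_\lambda(Q)=\E\dim H(Q)-\lambda q(Q)\qquad(\lambda=4k,\dots,5k).
\]
As $H(Q+Q')\supseteq H(Q)+H(Q')$ and $H(Q\cap Q')=H(Q)\cap H(Q')$, we have
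\begin{equation}\label{super}
\Theta_\lambda(Q+Q')+\Theta_\lambda(Q\cap Q')\ge\Theta_\lambda(Q)+\Theta_\lambda(Q').
\end{equation}
The function $\Theta_\lambda$ takes finitely many values. Let $Q_\lambda$ maximise it. For the family $\im\partial g(a,b)$, all tuples with $v_i=g(a_i)u+v$ and $w_j=g(b_j)u-v$, where $u,v\in V$, solve \eqref{system}. Hence $\Theta_\lambda(Q_\lambda)\ge2n-\lambda\delta$.

Let $H^0(Q)\supseteq H(Q)$ be defined by the conditions \eqref{system} with $i=1$ or $j=1$ only. Here $u$ and $v_1$ are free, and each other unknown ranges over a coset of one of the spaces $Q(a_i,b_j)$. So $\E\dim H^0(Q)=2n+(2k-1)q(Q)$, and therefore
\begin{equation}\label{budget}
0\le\E\dim\big(H^0(Q_\lambda)/H(Q_\lambda)\big)\le\lambda\delta-(\lambda-2k+1)q(Q_\lambda)\le5k\delta.
\end{equation}
In particular $q(Q_\lambda)\le2\delta$. By telescoping there is a $\lambda>4k$ with $q(Q_{\lambda-1})-q(Q_\lambda)\le2\delta/k$. From now on $Q=Q_\lambda$.

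For $x$ in a fixed finite set, let $Q^x(a,b)=Q(a+x,b-x)$. This shift does not change the sums $a_i+b_j$, so $\Theta_\lambda(Q^x)=\Theta_\lambda(Q)+o(1)$. By \eqref{super} and maximality, $\Theta_\lambda(Q+Q^x)\ge\Theta_\lambda(Q)-o(1)$. Hence
\[
\Theta_\lambda(Q)+q(Q+Q^x)-o(1)\le\Theta_{\lambda-1}(Q+Q^x)\le\Theta_{\lambda-1}(Q_{\lambda-1})\le\Theta_\lambda(Q)+q(Q_{\lambda-1}).
\]
So $q(Q+Q^x)-q(Q)\le2\delta/k+o(1)$. In other words, for independent uniform $a,b\in\Phi$,
\begin{equation}\label{invariant}
Q(a+x,b-x)\prec Q(a,b).
\end{equation}

\medskip\noindent\emph{Step 2: a partial splitting of $g(a+b)$.} Write $H=H(Q)$ and $H^0=H^0(Q)$. For $i,j\ge2$ let $H^{ij}$ be defined by all the conditions \eqref{system} except the one with index $(i,j)$. The natural map $H^0\to\bigoplus_{i,j\ge2}V/Q(a_i,b_j)$ has kernel $H$ and sends $H^{ij}$ into the summand with index $(i,j)$. So the spaces $H^{ij}/H$ are linearly independent in $H^0/H$. By symmetry and \eqref{budget},
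\begin{equation}\label{edge}
\E\dim(H^{kk}/H)\le5k\delta/(k-1)^2\le20\delta/k.
\end{equation}

The following objects depend on the points $a_i,b_j$ with $i,j<k$, which we call the \emph{base points}. Let $T\subseteq V^{2k-1}$ be the solution space of \eqref{system} for $i,j<k$. Let $U_0\subseteq V$ be its projection to the coordinate $u$, and choose a linear section $u\mapsto(u,v_i(u),w_j(u))$ from $U_0$ to $T$. For $a\in\Gamma$, let $D_a$ be the space of those $u\in U_0$ for which there is a $v\in V$ with
\[
g(a+b_j)u-v-w_j(u)\in Q(a,b_j)\qquad(j<k),
\]
and choose a matrix $\alpha(a)$ such that $v=\alpha(a)u$ is a solution for all $u\in D_a$. Define $D'_b$ and $\beta(b)$ in the same way from the conditions $g(a_i+b)u-v_i(u)-w\in Q(a_i,b)$ for $i<k$. Put
\[
X(a,b)=D_a\cap D'_b,\qquad N(a,b)=\big(g(a+b)-\alpha(a)-\beta(b)\big)X(a,b).
\]
For $u\in X(a_k,b_k)$, the section together with $v_k=\alpha(a_k)u$ and $w_k=\beta(b_k)u$ gives an element of $H^{kk}$. So by \eqref{edge}, for independent uniform $a,b\in\Phi$ that are independent of the base points,
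\begin{equation}\label{split}
N(a,b)\prec Q(a,b).
\end{equation}

The space $U_0$ contains the common kernel of the matrices $\partial g(a_i,b_j)$ with $i,j<k$, so $\E\codim U_0\le k^2\delta$. Forgetting $v_k$ and $w_k$ maps $H^0$ onto a space containing $T$, and $X(a_k,b_k)$ contains every $u\in U_0$ whose section lies in the image of $H$. Hence $X(a_k,b_k)$ has codimension at most $\dim(H^0/H)$ in $U_0$, and $\E\codim X(a,b)\le6k^2\delta$.

From now on $a,b,a',b'$ are independent uniform points of $\Phi$, independent of the base points. Apply Lemma~\ref{l:pin}(ii) with $\eta=k^{-3}$, conditionally on the base points. This gives a subspace $U$, depending only on the base points, with
\begin{equation}\label{cover}
\E\codim U\le6k^5\delta,\qquad U\prec X(a,b)+X(a',b').
\end{equation}

\medskip\noindent\emph{Step 3: gluing.} For $x\in\Gamma$ choose a matrix $\tilde\alpha(x)$ that agrees with $\alpha(a+x)$ on $D_{a+x}$, and with $g(a+b')-\beta(b'-x)$ on a complement of $X(a+x,b'-x)$ in $D'_{b'-x}$. Likewise, for $y\in\Gamma$ let $\tilde\beta(y)$ agree with $\beta(b+y)$ on $D'_{b+y}$, and with $g(a'+b)-\alpha(a'-y)$ on a complement of $X(a'-y,b+y)$ in $D_{a'-y}$. Define
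\begin{align*}
\rho(x,y)&=g(a+b+x+y)-\tilde\alpha(x)-\tilde\beta(y),\\
\omega(z)&=g(a+b+z)-g(a+b')-g(a'+b)+g(a'+b'-z).
\end{align*}
Then $\rho(x,y)$ maps $X(a+x,b+y)$ onto $N(a+x,b+y)$. On $X(a'-y,b'-x)$ we have
\begin{align*}
\tilde\alpha(x)&\equiv g(a+b')-\beta(b'-x)&&\bmod N(a+x,b'-x),\\
\tilde\beta(y)&\equiv g(a'+b)-\alpha(a'-y)&&\bmod N(a'-y,b+y),\\
\alpha(a'-y)+\beta(b'-x)&\equiv g(a'+b'-x-y)&&\bmod N(a'-y,b'-x).
\end{align*}
So on that subspace $\rho(x,y)\equiv\omega(x+y)$ modulo the sum of these three spaces. Put
\[
Y(z)=\im\omega(z)+Q(a+z,b)+Q(a,b')+Q(a',b)+Q(a',b'-z).
\]
Let $x$ and $y$ lie in a fixed finite set. By \eqref{split} and \eqref{invariant}, each of the four spaces $N(\cdot,\cdot)$ that occur above is $\prec Y(x+y)$. Using \eqref{cover} at the shifted points, we obtain
\begin{equation}\label{glued}
\rho(x,y)U\prec Y(x+y).
\end{equation}
Moreover,
\[
\omega(z)=\partial g(a+z,b)-\partial g(a+z,b'-z)-\partial g(a',b)+\partial g(a',b'-z).
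\]
Since $q(Q)\le2\delta$, it follows that $\E\dim Y(z)\le12\delta+o(1)$ for $z$ in a fixed finite set.

\medskip\noindent\emph{Step 4: the new map.} Put $g_1(x)=\tilde\alpha(x)-\tilde\alpha(0)$ and $W(x)=Y(0)+Y(x)$. Then
\[
\partial g_1(x,y)=\rho(x,-x)-\rho(0,0)-\rho(x+y,-x)+\rho(y,0).
\]
So $\partial g_1(x,y)U\prec W(y)$ for $x,y\in\Sigma$, by \eqref{glued}. As $\partial g_1$ is symmetric, we even have $\partial g_1(x,y)U\prec W(x)\cap W(y)$.

Now let $x,y$ be independent uniform points of $\Sigma$. Apply Lemma~\ref{l:pin}(i) with $\eta=1/k$ to $W(x)$ and $W(y)$, conditionally on all the points of $\Phi$ chosen so far. This gives a subspace $Z$, not depending on $x$ and $y$, with
\[
\E\dim Z\le24k\delta+o(1),\qquad W(x)\cap W(y)\prec Z.
\]
Let $g'(x)=Pg_1(x)P'$, where $P$ is a projection with kernel $Z$ and $P'$ is a projection onto $U$. Since $\partial g_1(x,y)U\prec Z$, we have $\E\delta_\Sigma(g')\le c\,\delta/k+o(1)$ with an absolute constant $c$. We fix $k\ge2c$. Finally,
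\[
g_1(x)-g(a+x)+g(a)=\rho(0,0)-\rho(x,0)+\partial g(a+x,b)-\partial g(a,b).
\]
By \eqref{glued}, the restriction of this matrix to $U$ has expected rank at most an absolute multiple of $\delta$, plus $o(1)$. The rank of $g'(x)-g(a+x)+g(a)$ exceeds the rank of that restriction by at most $\dim Z+\codim U$. As $k$ is now an absolute constant, the lemma follows on taking $\Phi$ far enough along the net.
\end{proof}

\begin{proposition}\label{p:additive}
There is an absolute constant $C_1$ with the following property. If $\varphi\colon\Gamma\to M_n(F)$ satisfies $\rk\partial\varphi(x,y)\le r$ for all $x,y$, then there are an ultrapower $L$ of $F$ and an additive map $\psi\colon\Gamma\to M_n(L)$ with $\rk(\psi(x)-\varphi(x))\le C_1r$ for all $x$.
\end{proposition}

\begin{proof}
For $w>0$ let
\[
I(w)=\sup_\Sigma\,\inf_{g,z,c}\Big(\frac1{|\Sigma|}\sum_{x\in\Sigma}\rk\big(g(x)-\varphi(z+x)-c\big)+w\,\delta_\Sigma(g)\Big),
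\]
where $\Sigma\subseteq\Gamma$ is finite and non-empty, $g\colon\Gamma\to M_n(F)$, $z\in\Gamma$ and $c\in M_n(F)$. The function $I$ is non-decreasing, and the choice $(\varphi,0,0)$ shows that $I(w)\le wr$.

Given $\Sigma$ and $\gamma$, take $\Phi$ from Lemma~\ref{l:halve}. Choose a triple $(g,z,c)$ whose value for the set $\Phi$ and the weight $K+w/2$ is at most $I(K+w/2)+\gamma$. By the lemma, the random triple $(g',z+a,c-g(a))$ has expected value at most $I(K+w/2)+(n+w+2)\gamma$ for the set $\Sigma$ and the weight $w$. Hence $I(w)\le I(K+w/2)$. The iterates of $w\mapsto K+w/2$ converge to $2K$, so
\[
I(w)\le I(2K+1)\le(2K+1)r\qquad\mbox{for all }w.
\]
Since $\delta_\Sigma(g)$ is an integer multiple of $|\Sigma|^{-2}$, a large $w$ gives, for every $\Sigma$, a triple with $\delta_\Sigma(g)=0$ whose first term is at most $(2K+2)r$.

Let $\Delta\subseteq\Gamma$ be finite. Choose $\Sigma\supseteq\Delta$ with $|(\Sigma+x)\setminus\Sigma|\le|\Sigma|/n$ for $x\in\Delta$, and let $(g_\Delta,z,c)$ be such a triple. For $x\in\Delta$ and $y\in\Sigma$,
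\[
g_\Delta(x)-\varphi(x)=\big(g_\Delta(y+x)-\varphi(z+y+x)-c\big)-\big(g_\Delta(y)-\varphi(z+y)-c\big)+\partial\varphi(z+y,x).
\]
Averaging the ranks over $y$ gives $\rk(g_\Delta(x)-\varphi(x))\le(4K+6)r$. Take an ultrafilter on the set of finite subsets of $\Gamma$ that contains $\{\Delta\colon x\in\Delta\}$ for every $x$, and let $L$ be the corresponding ultrapower of $F$. Then $\psi(x)=(g_\Delta(x))_\Delta$ is as required.
\end{proof}

\subsection{Stability of Hua's theorem}

It remains to treat additive maps. We will use a matrix of maximal rank, in the manner of Flanders \cite{Fl}. This needs an infinite field, and the following lemma allows us to extend the scalars.

\begin{lemma}\label{l:extend}
Let $E$ be a field and let $\mathcal G$ be an additive subgroup of $M_n(E)$ whose elements have rank at most $s$. Then the elements of the $E$-linear span of $\mathcal G$ have rank at most $2s$.
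\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d\in\mathcal G$, and consider a non-zero $m\times m$ minor of $\sum\xi_iy_i$. It is a polynomial of degree $m$ in the variables $\xi_i$. At each point of $\{0,1\}^d$ the matrix has rank at most $s$, so the minor vanishes there to order at least $m-s$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the orders of vanishing on $\{0,1\}^d$ of a non-zero polynomial of degree $m$ add up to at most $m2^{d-1}$. Hence $m\le2s$.
\end{proof}

\begin{proposition}\label{p:semilinear}
Let $F\subseteq L$ be fields, let $s\ge1$ be an integer and let $n\ge40s$. Suppose that $\psi\colon M_n(F)\to M_n(L)$ is additive and that
\[
\rk\big(\psi(xy)-\psi(x)\psi(y)\big)\le s,\qquad|\rk\psi(x)-\rk x|\le s
\]
for all $x,y$. Then there are a field embedding $\sigma\colon F\to L$ and $A,B\in M_n(L)$ such that $\psi$ is everywhere within rank $36s$ of one of the maps $x\mapsto Ax^\sigma B$ and $x\mapsto A(x^\sigma)^TB$.
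\end{proposition}

\begin{proof}
Let $E=L(t)$ and $\Lambda=F\otimes_{\mathbb Z}E$, and extend $\psi$ to an $E$-linear map $\Psi\colon M_n(\Lambda)\to M_n(E)$. Applying Lemma~\ref{l:extend} in each variable in turn gives $\rk(\Psi(xy)-\Psi(x)\Psi(y))\le4s$.

For $0\le j\le n$, let $m_j$ be the largest rank of $\Psi(x)$, where $x$ is a sum of $j$ matrices $uv^T$ with $u,v\in\Lambda^n$. Such an $x$ has the form $ae_jb$, where $e_j\in M_n(F)$ is a diagonal idempotent of rank $j$. Hence $m_j\le j+9s$. As $m_0=0$, there is a $j\le9s$ with $m_{j+1}\le m_j+1$. Put $m=m_j\le18s$, and let $x_0$ attain $m_j$.

Let $P$ be an $(n-m)\times n$ matrix with kernel $\im\Psi(x_0)$, and let $P'$ be an $n\times(n-m)$ matrix with image $\ker\Psi(x_0)$. In bases in which $\Psi(x_0)=\mathrm{diag}(1_m,0)$, the matrix $PyP'$ is the lower right block of $y$. So for any $y\in M_n(E)$ we have $\rk(\Psi(x_0)+\lambda y)\ge m+\rk(PyP')$ for all but finitely many $\lambda\in E$. By the choice of $j$,
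\begin{equation}\label{rankone}
\rk\big(P\Psi(uv^T)P'\big)\le1\qquad(u,v\in\Lambda^n).
\end{equation}
Only the row space of $P$ and the column space of $P'$ matter here. If $\mathcal O$ is the discrete valuation ring $L[t]_{(t)}$, then a subspace of $E^n$ meets $\mathcal O^n$ in a direct summand. So we can choose $P$ and $P'$ with entries in $\mathcal O$, such that their values $P_0$ and $P'_0$ at $t=0$ have rank $n-m$. Put $\psi_0(x)=P_0\psi(x)P'_0$, and note that $\rk\psi_0(1)\ge n-s-2m\ge2$.

Let $u_1,\dots,u_d\in F^n$ be a list that includes the standard basis. Since $E$ is infinite, \eqref{rankone} shows that the $2\times2$ minors of $\sum_{i,l}\xi_i\eta_lP\psi(u_iu_l^T)P'$ vanish as polynomials in $\xi,\eta$. We put $t=0$. As $L[\xi,\eta]$ is a unique factorisation domain, the non-zero matrix $\sum_{i,l}\xi_i\eta_l\psi_0(u_iu_l^T)$ is the product of a column and a row with polynomial entries. These are bihomogeneous, and their bidegrees add up to $(1,1)$. Neither is constant, because $\rk\psi_0(1)\ge2$. So one is linear in $\xi$ and the other is linear in $\eta$.

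Fix $u_0,v_0\in F^n$ and coordinate vectors $\varepsilon,\varepsilon'\in L^{n-m}$ with $\tau=\varepsilon^T\psi_0(u_0v_0^T)\varepsilon'\ne0$. By the previous paragraph, on every finite set of vectors $u,v$ one of the identities
\[
\tau\psi_0(uv^T)=\psi_0(uv_0^T)\varepsilon'\,\varepsilon^T\psi_0(u_0v^T),\qquad\tau\psi_0(uv^T)=\psi_0(u_0v^T)\varepsilon'\,\varepsilon^T\psi_0(uv_0^T)
\]
holds throughout. Hence one of them holds for all $u,v\in F^n$. Composing $\psi_0$ with the transposition if necessary, we get $\psi_0(uv^T)=p(u)q(v)^T$ with non-zero additive maps $p,q\colon F^n\to L^{n-m}$.

For $\lambda\in F$ we have $p(\lambda u)q(v)^T=p(u)q(\lambda v)^T$. So there is a unique $\sigma(\lambda)\in L$ with $p(\lambda u)=\sigma(\lambda)p(u)$ for all $u$, and $\sigma$ is a field embedding. Expanding $x$ in matrix units gives $\psi_0(x)=A_0x^\sigma B_0$ for fixed matrices $A_0,B_0$. Finally, multiply $\psi_0$ on the left by a right inverse of $P_0$ and on the right by a left inverse of $P'_0$. The resulting map has the required form and is within rank $2m\le36s$ of $\psi$.
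\end{proof}

\begin{theorem}\label{t:stable}
There is an absolute constant $C$ such that for every field $F$, all integers $n,r\ge1$ and every $r$-isometry $f\colon M_n(F)\to M_n(F)$, there is a standard map $f_0$, as in \eqref{standard}, with
\[
\rk\big(f(x)-f_0(x)\big)\le Cr\qquad\mbox{for all }x\in M_n(F).
\]
\end{theorem}

\begin{proof}
It is enough to treat a normalised $r$-isometry $\varphi$. We may assume that $n/r$ exceeds any given absolute constant, as otherwise every standard map will do. Write $x\approx y$ if $\rk(x-y)$ is at most an absolute multiple of $r$.

By Propositions~\ref{p:approx} and~\ref{p:additive}, after a possible transposition, there are an ultrapower $L$ of $F$ and an additive map $\psi\colon M_n(F)\to M_n(L)$ with $\psi(x)\approx\varphi(x)$. It satisfies the hypotheses of Proposition~\ref{p:semilinear}, with $s$ an absolute multiple of $r$. So after another possible transposition,
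\begin{equation}\label{final}
\varphi(x)\approx Ax^\sigma B\qquad(x\in M_n(F)),
\end{equation}
where $A,B\in M_n(L)$ and $\sigma\colon F\to L$ is an embedding. In particular $AB\approx1$, so $A$ and $B$ have corank at most an absolute multiple of $r$.

We show that $\sigma(F)=F$, using the following fact: if $y$ is a matrix over a subfield $F_1$ of $L$ and $\mu\in L$ satisfies $\rk(y-\mu1)<n/2$, then $\mu\in F_1$. Indeed, more than $n/2$ of the invariant factors of $y$ vanish at $\mu$, so one of these has degree one. For $\lambda\in F$ we have $\varphi(\lambda1)\approx\sigma(\lambda)1$, and hence $\sigma(\lambda)\in F$. Conversely, for $\mu\in F$ there is an $x$ with $\varphi(x)\approx\mu1$. Then $A(x^\sigma-\mu1)B\approx0$, so $x^\sigma\approx\mu1$ and $\mu\in\sigma(F)$.

With its constant fixed, \eqref{final} is now a system of polynomial equations over $F$ in the entries of $A$ and $B$. By Hilbert's basis theorem it is equivalent to a finite subsystem. It has a solution in an ultrapower of $F$, and hence a solution in $F$. This solution again satisfies $AB\approx1$, so we can replace $A$ and $B$ by invertible matrices $A'\approx A$ and $B'\approx B$ over $F$.
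\end{proof}

The linear dependence on $r$ in Theorem~\ref{t:stable} is optimal. Let $n\ge\max\{2,r\}$, let $f(0)$ be a matrix of rank $r$, and let $f(x)=x$ for $x\ne0$. Then $f$ is an $r$-isometry. Standard maps satisfy $f_0(x+y)+f_0(0)=f_0(x)+f_0(y)$, so each of them differs from $f$ by rank at least $r/4$ at some point.

The condition on the image is needed as well. If $\sigma$ is a non-surjective endomorphism of $F$, then $x\mapsto x^\sigma$ preserves all rank distances. By the fact used in the proof above, the matrix $\mu1$ with $\mu\notin\sigma(F)$ has distance at least $n/2$ from its image. Hence this map differs from every standard map by rank at least $n/2$ at some point.

\end{document}
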